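\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{athm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sei}{Sei}
\DeclareMathOperator{\Tor}{Tor}
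\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Seifert algebra over group rings]{Seifert algebra over group rings:\\
stable flatness and algebraic $K$--theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranicki and Sheiham decomposed the algebraic $K$--groups of the Cohn
localization $\Sigma^{-1}A[F_\mu]$ of a free group ring in terms of the
$K$--groups of $A$ and of Seifert $A$--modules. In degrees $\geqslant 2$ they
assumed the localization to be stably flat, and left open whether it always is.
We remove the assumption for all filtered colimits of coherent rings, and show
that both the assumption and the decomposition can fail for the integral group
ring of a torsion-free group. For the orientation-preserving affine group of a
subring $\Lambda\subseteq\Q$ the decomposition holds if and only if at most one
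prime is invertible in $\Lambda$. For the fundamental groups of certain closed
aspherical manifolds it fails for every $\mu\geqslant1$ and in every degree
$\geqslant 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a ring and let $F_\mu=\langle z_1,\ldots,z_\mu\rangle$ be a free
group of rank $\mu\geqslant1$. Write $\Sigma$ for the set of those morphisms of
f.g.\ projective $A[F_\mu]$--modules which are inverted by the augmentation
$A[F_\mu]\to A$. For $A=\Z$ the Cohn localization $\Sigma^{-1}A[F_\mu]$ carries
the torsion invariants of boundary links. For a group ring $A=\Z[\pi]$ it does
the same for the $\Z[\pi]$--homology equivalences of finite complexes over
$B(\pi\times F_\mu)$.

Ranicki and Sheiham \cite[Theorems 5 and 5.14]{RS} compared the $K$--theory of
this ring with the reduced $K$--theory of Seifert $A$--modules, by means of
natural morphisms
$$\theta_n\colon K_n(A)\oplus\wt{\Sei}_{n-1}(A)\to K_n(\Sigma^{-1}A[F_\mu])
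\quad(n\in\Z).$$
They proved that $\theta_n$ is an isomorphism for $n\leqslant1$, and that it is
an isomorphism for all $n$ if the localization is \emph{stably flat}:
$$\Tor_i^{A[F_\mu]}(\Sigma^{-1}A[F_\mu],\Sigma^{-1}A[F_\mu])=0
\quad(i\geqslant1).$$
Whether this always holds is left open in \cite[Remark 5.15]{RS}. The cases
listed there are principal ideal domains (Dicks and Sontag \cite{DS}, Farber and
Vogel \cite{FV}), and von Neumann regular rings and commutative Bezout domains
(Ara and Dicks \cite{AD}). For $\mu=1$ and commutative $A$ the localization is
central, and the decomposition goes back to Grayson \cite{Gr}. Neeman, Ranicki
and Schofield \cite{NRS} found Cohn localizations of finite-dimensional algebras
which are not stably flat, but these are not of the form considered here. The
subject of this paper is the case $A=\Z[\pi]$.

\subsection*{Coherent rings}

A ring is \emph{right coherent} if the kernel of every morphism of f.g.\
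projective right modules is finitely generated. Section \ref{coherent} contains
the positive result.

\begin{athm}\label{thm1}
If $A$ is a filtered colimit of rings each of which is left or right coherent,
then $\Sigma^{-1}A[F_\mu]$ is stably flat for every $\mu\geqslant1$, and
$$\theta_*\colon K_*(A)\oplus\wt{\Sei}_{*-1}(A)\cong K_*(\Sigma^{-1}A[F_\mu]).$$
\end{athm}

This includes the cases listed above, all commutative rings and all one-sided
noetherian rings. It applies to $\Z[\pi]$ for every coherent elementary amenable
group $\pi$, by Bieri and Strebel \cite{BS} and Hughes, Kielak, Kropholler and
Leary \cite{HKKL}.

\subsection*{Affine groups}

For a subring $\Lambda\subseteq\Q$ let
$$\Aff^+(\Lambda)=\{r\mapsto\lambda r+b\mid
\lambda\in\Lambda^\times,\ \lambda>0,\ b\in\Lambda\}.$$
These torsion-free metabelian groups include $\Aff^+(\Z)=\Z$, the
Baumslag--Solitar groups $\Aff^+(\Z[1/p])=BS(1,p)$ for primes $p$, and for
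distinct primes $p,q$ the groups
$$G_{p,q}=\Aff^+(\Z[1/pq])=\langle a,t_p,t_q\mid
t_pat_p^{-1}=a^p,\ t_qat_q^{-1}=a^q,\ t_pt_q=t_qt_p\rangle.$$
The main result determines which of them satisfy the decomposition theorem.

\begin{athm}\label{thm2}
Let $A=\Z[\Aff^+(\Lambda)]$ and $\mu\geqslant1$. The following conditions are
equivalent:
\begin{itemize}
\item[(i)] at most one prime is invertible in $\Lambda$,
\item[(ii)] $\Sigma^{-1}A[F_\mu]$ is stably flat,
\item[(iii)] $\theta_n$ is an isomorphism for every $n$.
\end{itemize}
If they fail then the kernel of $\theta_n$ has infinite rank for every
$n\geqslant3$.
\end{athm}

The obstructions to stable flatness are the higher homology groups of the
derived localization $L$ of $A[F_\mu]$, recalled in Section \ref{derived}.
Section \ref{affine} shows that for $G_{p,q}$ none of them vanishes.

\begin{athm}\label{thm3}
Let $A=\Z[G_{p,q}]$ and $\mu\geqslant1$.

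{\rm(i)} $H_n(L)\neq0$ for every $n\geqslant1$. In particular
$$\Tor_2^{A[F_\mu]}(\Sigma^{-1}A[F_\mu],\Sigma^{-1}A[F_\mu])\neq0.$$

{\rm(ii)} The element $a-1$ is a zero divisor in $\Sigma^{-1}A[F_\mu]$, and the
Magnus--Fox morphism
$\Sigma^{-1}A[F_\mu]\to A\langle\!\langle x_1,\ldots,x_\mu\rangle\!\rangle$,
$z_i\mapsto1+x_i$, is not injective.
\end{athm}

The first example of such non-injectivity is due to Sheiham \cite{Sh}, with the
infinitely presented coefficient ring
$\Z\langle f,s,g\mid fs^ig=0\ (i\geqslant0)\rangle$. Here $A$ is a finitely
presented Ore domain.

\subsection*{Aspherical manifolds}

The range $n\leqslant1$, in which \cite{RS} needs no hypothesis on $A$, cannot
be extended by a single degree for the group rings of aspherical manifolds.

\begin{athm}\label{thm4}
If $\pi$ retracts onto $G_{p,q}*\Z$ and $A=\Z[\pi]$, then the kernel of
$\theta_n$ has infinite rank for every $\mu\geqslant1$ and every $n\geqslant2$.
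In each dimension $\geqslant7$ there is a closed aspherical manifold with such a
fundamental group $\pi$.
\end{athm}

Theorems \ref{thm2} and \ref{thm4} are proved in Section \ref{ktheory}.

\subsection*{One-sided inverses}

The classes in the kernels come from an algebra $J$ generated by two commuting
pairs of one-sided inverses. In Section \ref{jacobson} a pencil of Koszul
complexes is used to define classes of degree $1$ in a derived localization of
$J$, and a trace shows that they have non-zero products of every length. A group
algebra over $\Q$ has no proper one-sided inverses. However, $J$ acts by Hecke
operators on the permutation module $\Q[\langle a\rangle\backslash G_{p,q}]$,
which has a free resolution of length $1$. Over the Cohn localization such a
complex has no endomorphisms of degree $\geqslant2$, so the products of length
$\geqslant2$ vanish there. Over the derived localization they are detected by a
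representation of $G_{p,q}$ on functions on $\Q_p\times\Q_q$.

\begin{rem}
The negative results concern the natural morphisms $\theta_n$, and not the
abstract isomorphism types of the groups. We do not decide whether $\theta_2$ is
injective for $\Z[G_{p,q}]$ itself.
\end{rem}

\section{Derived localization}\label{derived}

Modules are right modules unless stated otherwise, so that matrices act on the
left. The results of \cite{RS} on left modules are applied to the opposite ring.
We write $C[n]$ for the $n$--fold suspension of a chain complex $C$, and
$\Perf(R)$ for the category of perfect complexes over a ring or dg ring $R$,
with its usual enhancement. Functors and natural transformations are taken at
the enhanced level, and $K$--theory is nonconnective.

\subsection{The dg ring $L$}

Let $\Sigma$ be any set of morphisms of f.g.\ projective modules over a ring
$R$. Let $S=\Sigma^{-1}R$, and let $\langle\Sigma\rangle\subseteq\Perf(R)$ be
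the thick subcategory generated by the mapping cones of the elements of
$\Sigma$.

\begin{definition}
The \emph{derived localization} $L$ is the dg endomorphism ring of $R$ in
$\Perf(R)/\langle\Sigma\rangle$. Thus $H_n(L)$ is the group of morphisms
$R[n]\to R$ in the Verdier quotient.
\end{definition}

\begin{proposition}[Neeman and Ranicki \cite{NR}, Dwyer \cite{Dw}, Braun, Chuang
and Lazarev \cite{BCL}]\label{L}
\quad

{\rm(i)} $\Perf(L)$ is the idempotent completion of
$\Perf(R)/\langle\Sigma\rangle$. Exact functors $\Perf(R)\to\Perf(\cR)$ which
vanish on $\langle\Sigma\rangle$ descend uniquely to $\Perf(L)$, as do natural
transformations between them. A morphism of dg rings $R\to\cR$ such that
$R\to H_0(\cR)$ inverts $\Sigma$ extends to $L$, uniquely up to homotopy.

{\rm(ii)} Restriction identifies the derived category of left $L$--modules with
the full subcategory of the derived category of left $R$--modules consisting of
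the complexes whose homology modules are $S$--modules.

{\rm(iii)} $H_n(L)=0$ for $n<0$, and $H_0(L)=S$. The localization $S$ is stably
flat if and only if $H_n(L)=0$ for all $n\geqslant1$.
\end{proposition}

By (ii), $S\otimes^{\mathbf L}_RL\simeq S$. Applying $S\otimes_R^{\mathbf L}-$
to the triangle $\tau_{\geqslant1}L\to L\to S$ therefore gives
\begin{equation}\label{tor}
\Tor_2^R(S,S)\cong S\otimes_RH_1(L)=H_1(L).
\end{equation}

\subsection{Seifert modules}

Now let $R=A[F_\mu]$, with $\Sigma$ as in the Introduction.

\begin{definition}[\cite{RS}]
A \emph{Seifert $A$--module} is an $A$--module $P=P_1\oplus\cdots\oplus P_\mu$
with an endomorphism $e$. Its \emph{covering} is the $R$--module
$$B(P)=\coker(1-e+ez\colon P[F_\mu]\to P[F_\mu]),$$
where $z$ acts on $P_i[F_\mu]$ as $z_i$. The groups $\Sei_*(A)$ are the
$K$--groups of the exact category of f.g.\ projective Seifert modules, and
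$\wt{\Sei}_*(A)=\ker(\Sei_*(A)\to\bigoplus_\mu K_*(A))$.
\end{definition}

We use three facts recorded in \cite{RS}: the morphism $1-e+ez$ is injective,
the functor $B$ is exact on all Seifert modules, and $R\to S$ is injective. The
next statement is a form of the algebraic transversality theorem of that paper.

\begin{proposition}\label{torsion}
The following conditions on $T\in\Perf(R)$ are equivalent:
\begin{itemize}
\item[(i)] $T\in\langle\Sigma\rangle$,
\item[(ii)] $T\otimes_R^{\mathbf L}S\simeq0$,
\item[(iii)] $T\otimes_R^{\mathbf L}A\simeq0$,
\item[(iv)] $T$ is a direct summand of $B(C)$ for a bounded complex $C$ of f.g.\
projective Seifert $A$--modules.
\end{itemize}
\end{proposition}

\begin{proof}
The implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii)
are clear. Assume (iii). After replacing $T$ by $T\oplus T[1]$ we may take it to
be a bounded f.g.\ free complex. By \cite[Theorem 1]{RS} there is an exact
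sequence
$$0\to C[F_\mu]\xrightarrow{\ f^+z-f^-\ }D[F_\mu]\to T\to0,$$
with $f^\pm\colon C=\bigoplus_{i=1}^\mu C^{(i)}\to D$ chain maps of bounded
f.g.\ free $A$--module complexes. By (iii), $f^+-f^-$ has a chain homotopy
inverse $h$. If $e=hf^+$ then $h(f^+z-f^-)$ is chain homotopic to $1-e+ez$, so
that $T\simeq B(C)$.
\end{proof}

It follows that $K_*(L)$ is the $K$--theory of the perfect $R$--module complexes
with the $S$--homology equivalences as weak equivalences. For every ring $A$
these groups are computed in \cite[Theorem 5.14]{RS} to be
$K_*(A)\oplus\wt{\Sei}_{*-1}(A)$. The morphisms of the Introduction are the
morphisms
$$\theta_n\colon K_n(L)\to K_n(S)$$
induced by $L\to S$. Everything is functorial in the ring $A$ and the group
$F_\mu$, which gives:

\begin{lemma}\label{retract}
If $A$ is a retract of $A'$ and $\mu\leqslant\mu'$, then the groups $H_n(L)$ and
$\ker\theta_n$ for $(A,\mu)$ are direct summands of those for $(A',\mu')$.\qed
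\end{lemma}

\section{Coherent rings}\label{coherent}

\begin{proposition}
If $A$ is left or right coherent then $\Sigma^{-1}A[F_\mu]$ is stably flat.
\end{proposition}

\begin{proof}
Stable flatness is unchanged on passing to opposite rings, so let $A$ be right
coherent. An element of $H_n(L)$ with $n\geqslant1$ is a fraction
$R[n]\xrightarrow{g}X\leftarrow R$, where
$$R\to X\to T\to R[1]$$
is an exact triangle with $T\in\langle\Sigma\rangle$. We show that $g$ factors
through an object of $\langle\Sigma\rangle$.

Write $T$ as a summand of $B(C)$, as in Proposition \ref{torsion}. The cycles
$Z\subseteq C_n$ form a Seifert submodule, which is finitely generated over $A$
by coherence. Choose surjections $P_i\to Z_i$ from f.g.\ free modules, and lift
the endomorphism of $Z$ to $P=\bigoplus_iP_i$. The resulting chain map of
Seifert complexes $P[n]\to C$ is surjective on $H_n$. Since $B$ is exact, so is
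the composite
$$T'=B(P)[n]\to B(C)\to T.$$
Now $B(P)\otimes_RS=0$ and $R\subseteq S$, so that $\Hom_R(B(P),R)=0$. Hence
$$\Hom(T',R[1])=\Ext_R^{1-n}(B(P),R)=0,$$
and $T'\to T$ lifts to $X$. The morphism $H_n(X)\to H_n(T)$ is injective because
$H_n(R)=0$. Thus $H_n(T')\to H_n(X)$ is surjective, and $g$ factors through
$T'\in\langle\Sigma\rangle$.
\end{proof}

\begin{proposition}
The class of rings $A$ for which $\Sigma^{-1}A[F_\mu]$ is stably flat is closed
under filtered colimits.
\end{proposition}

\begin{proof}
By Proposition \ref{torsion} (iv) the same localization is obtained by inverting
only the square matrices with augmentation the identity. Each such matrix over
the colimit comes from such a matrix at some stage. Hence
$A\mapsto\Sigma^{-1}A[F_\mu]$ commutes with filtered colimits, as do the $\Tor$
groups.
\end{proof}

Theorem \ref{thm1} follows from these two propositions.

\section{The algebra of one-sided inverses}\label{jacobson}

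Let $k=\Q(x)\subset\wh k=\Q((x))$. For a vector space $V$ over $\Q$ write
$V_k=V\otimes_\Q k$ and $\wh V=V((x))$.

\subsection{A pencil of Koszul complexes}

\begin{definition}
Let $\TT=\Q\langle u,v\mid vu=1\rangle$ be the Jacobson algebra, and let
$J=\TT\otimes_\Q\TT$, with generators $u_1,v_1,u_2,v_2$. From now on $e$ denotes
the idempotent
$$e=(1-u_1v_1)(1-u_2v_2)\in J.$$
The \emph{standard} left $J$--module is $Y=\Q[u_1]\otimes\Q[u_2]$, with
$v_i\cdot1=0$.
\end{definition}

The algebra $J$ is the algebra $\mathbb S_2$ of Bavula \cite{Ba}. The idempotent
$e$ acts on $Y$ as the projection onto the constants.

Let $\xi$ be a central indeterminate and let $y=\xi-\xi^2$, so that $J[\xi]$ is
a free $J[y]$--module with basis $1,\xi$. The commuting elements
$$D_i=\xi v_i+(1-\xi)u_i\in J[\xi]\quad(i=1,2)$$
define a f.g.\ free $J[y]$--module complex in degrees $2,1,0$:
$$Q\colon\ J[\xi]\xrightarrow{\ d_2=\binom{D_2}{-D_1}\ }J[\xi]^2
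\xrightarrow{\ d_1=(D_1\ D_2)\ }J[\xi].$$
Define chain maps with zero composite
$$eJ[y]\xrightarrow{\ \iota\ }Q\xrightarrow{\ \kappa\ }(eJ[y])[2],$$
where $\iota$ is the inclusion in $Q_0$, and $\kappa(b_0+b_1\xi)=eb_1$ for
$b_0,b_1\in J[y]$. Let $\overline Q=\ker\kappa/\im\iota$. As a graded module
$\overline Q=U[y]$, for a graded f.g.\ projective $J$--module $U$.

\begin{lemma}\label{contract}
There is a $J$--module endomorphism $s$ of $U$ of degree $0$ such that
$1+ys\colon\overline Q\to\overline Q$ is a null-homotopic chain map.
\end{lemma}

\begin{proof}
Modulo $y$ the complex $Q$ is the direct sum of its specializations at $\xi=1$
and $\xi=0$, which are the Koszul complexes of $(v_1,v_2)$ and $(u_1,u_2)$. Left
multiplication by $v$ on $\TT$ is surjective with kernel $(1-uv)\TT$, and left
multiplication by $u$ is injective with the same module as cokernel. So the
homology of the first complex is $eJ$ in degree $2$, on which $\kappa$ induces
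an isomorphism. The homology of the second is $eJ$ in degree $0$, onto which
$\iota$ induces an isomorphism. Thus $\overline Q$ is contractible modulo $y$.

The differential of $\overline Q$ has the form $d'+yd''$, with $d',d''$ defined
over $J$. If $h$ is a contraction of $(U,d')$ then
$(d'+yd'')h+h(d'+yd'')=1+ys$, with $s=d''h+hd''$.
\end{proof}

Fix $n\geqslant1$ and distinct positive integers $c_1,\ldots,c_n$. Let $Q^{(j)}$
and $\overline Q{}^{(j)}$ be the $J_k$--module complexes obtained by the
substitution $y=c_jx$.

\begin{definition}\label{omega}
Let $\cL$ be the derived localization of $J_k$ inverting $1+c_jxs$ for
$1\leqslant j\leqslant n$. By Lemma \ref{contract} each $\overline Q{}^{(j)}$
becomes contractible over $\cL$, so that there is an exact triangle
$$e\cL\xrightarrow{\ \iota\ }Q^{(j)}\otimes_{J_k}\cL\xrightarrow{\ \kappa\ }
e\cL[2]\xrightarrow{\ \omega_j\ }e\cL[1].$$
This defines classes $\omega_j\in eH_1(\cL)e$. Set
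$$\Omega=\omega_1\omega_2\cdots\omega_n\in H_n(\cL).$$
\end{definition}

\subsection{A deformation of the action on power series}

The classes $\omega_j$ vanish over the power series ring $J((x))$. To detect
them we deform the action on $\wh Y$ by operators which commute with $x$ but are
not $x$--adically continuous.

Let $\eta_j\in x\Q[[x]]$ be the solution of $\eta_j-\eta_j^2=c_jx$. The
discriminants $1-4c_jx$ are pairwise non-associate irreducible polynomials, so
the $2^n$ square-free monomials in $\eta_1,\ldots,\eta_n$ are linearly
independent over $k$. Choose $k$--linear maps
$$\rho_j\colon\wh k\to k\subset\wh k\quad(1\leqslant j\leqslant n)$$
with $\rho_j(\eta_j)=1$, and with $\rho_j=0$ on all the other square-free
monomials, including $1$. In particular $\rho_i\rho_j=0$ for all $i,j$.

\begin{definition}\label{deform}
Let $V_1,V_2$ be vector spaces over $\Q$ with endomorphisms $\sigma_1,\sigma_2$,
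and let $V=V_1\otimes V_2$.

(i) Let $\cA_i\subseteq\End(V_i)$ be the algebra of the operators $b$ such that
$[\sigma_i,b]$ has finite rank, and let
$\cA=\cA_1\otimes\cA_2\subseteq\End(V)$. For $b,b'\in\cA$ set
$$\phi(b,b')=[\sigma_1\otimes1,b]\,[1\otimes\sigma_2,b'].$$
This operator has finite rank, as one sees on pure tensors.

(ii) For an operator of finite rank $f=\sum_lw_l\lambda_l$, with $w_l\in V$ and
$\lambda_l\in V^*$, and for $\rho\in\End_k(\wh k)$, let
$$f_\rho\colon\wh V\to\wh V;\quad w\mapsto\sum_lw_l\,\rho(\lambda_l(w)).$$

(iii) Let $\beta_1,\ldots,\beta_n$ be noncommuting variables of degree $1$. Let
$$\cD=\cD(V)\subset\End_k(\wh V)\otimes_kk\langle\beta_1,\ldots,\beta_n\rangle$$
be the graded algebra of the elements in which every non-empty word has a
coefficient of finite rank over $k$. We give $\cD$ the zero differential.
\end{definition}

The map $\phi$ is a cup product of two derivations, and so is a Hochschild
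$2$--cocycle. It is modelled on the products of commutators used by Connes
\cite{Co} in the character of a Fredholm module.

\begin{proposition}
There is a strictly unital $A_\infty$--morphism of $k$--algebras
$\Phi\colon\cA_k\to\cD$, given for $b,b'\in\cA$ by
$$\Phi_1(b)=b,\qquad\Phi_2(b,b')=\sum_{i=1}^n\phi(b,b')_{\rho_i}\beta_i,
\qquad\Phi_r=0\quad(r\geqslant3).$$
\end{proposition}

\begin{proof}
The source is concentrated in degree $0$ and both differentials vanish. The
equations to be checked are therefore that $\Phi_1$ is multiplicative, that
$\Phi_2$ is a Hochschild cocycle, and that any product of two values of $\Phi_2$
is $0$. The second follows from $bf_\rho b'=(bfb')_\rho$, and the third from
$f_{\rho_i}f'_{\rho_j}=(ff')_{\rho_i\rho_j}=0$.
\end{proof}

Thus $\Phi$ is a morphism in the homotopy category of dg $k$--algebras (see
Keller \cite{Ke}). The induced functor $\Phi_*\colon\Perf(\cA_k)\to\Perf(\cD)$
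is given on a bounded f.g.\ free complex with differential $d$ by the usual
formula for twisted complexes \cite[Section 3]{Se}. The image is the free
$\cD$--module on the same basis, with differential $\Phi_1(d)\pm\Phi_2(d,d)$.

Take $V=Y$ and $\sigma_i=u_i$. Since $[u,v]=-(1-uv)$ has rank $1$ on $\Q[u]$,
the action of $J$ lands in $\cA$. The matrices $1+c_jxs$ are invertible over
$J((x))$, which acts on $\wh Y$. So $\Phi$ extends to $\cL\to\cD(Y)$.

\begin{proposition}\label{formula}
With $e\wh Y$ identified with $\wh k$, the image of $\omega_j$ in $e\cD(Y)e$ is
$$\Phi(\omega_j)=\pm\sum_{i=1}^n(\eta_j^3\rho_i-\eta_j^2\rho_i\eta_j)\beta_i.$$
\end{proposition}

\begin{proof}
Write $\eta=\eta_j$ and $Q=Q^{(j)}$. Since $\Hom(e\cD[1],e\cD[2])=0$, the third
morphism in the triangle $e\cD\to\Phi_*Q\to e\cD[2]\to e\cD[1]$ is determined by
the first two, which are given by the matrices of $\iota$ and $\kappa$. We may
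compute it after tensoring with the faithful left $\cD$--module
$\wh Y\otimes_kk\langle\beta_1,\ldots,\beta_n\rangle$. Each copy of $J[\xi]$ in
$Q$ contributes $\wh Y\oplus\xi\wh Y$, on which $(\xi-\eta)(\xi-1+\eta)=0$.

We have $[u_i,D_i]=-\xi(1-u_iv_i)$ and $[u_1,D_2]=0$. So the additional
component of the differential, from $Q_2$ to $Q_0$, is up to sign
\begin{equation}\label{extra}
\Phi_2(D_1,D_2)-\Phi_2(D_2,D_1)=\sum_i\xi^2e_{\rho_i}\beta_i.
\end{equation}
Put $\nu=-\eta/(1-\eta)\in x\Q[[x]]$, and
$$g=\sum_{m,m'\geqslant0}\nu^{m+m'}u_1^{2m}u_2^{2m'}\in\wh Y.$$
Then $((1-\eta)v_i+\eta u_i)g=0$ for $i=1,2$. For $w\in\wh k$ the element
$\wt w=(\xi-\eta)wg$ satisfies $\xi\wt w=(1-\eta)\wt w$, and hence
$$d_2\wt w=0,\qquad\kappa\wt w=w.$$
Define a continuous $\wh k$--linear map
$\ell\colon\wh Y\oplus\xi\wh Y\to\wh k$ by
$$\ell(\xi\,\cdot)=\eta\,\ell(\cdot),\qquad
\ell(u_1^{2m}u_2^{2m'})=\nu^{m+m'},$$
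and by $\ell=0$ on the monomials with an odd exponent. Then $\ell\iota=1$. Also
$\ell D_i=0$, since $\eta\nu^m+(1-\eta)\nu^{m+1}=0$. The complex
$\overline Q{}^{(j)}\otimes_{J_k}\wh Y$ is acyclic, so every
$w'\in\wh Y\oplus\xi\wh Y$ is congruent to $\iota\ell(w')$ modulo the image of
$d_1$.

The connecting morphism therefore sends $w$ to the result of applying
\eqref{extra} to $\wt w$ and then applying $\ell$. Up to sign this is
$$\sum_i\ell\bigl(\xi^2(\xi\rho_i(w)-\rho_i(\eta w))\bigr)\beta_i
=\sum_i\bigl(\eta^3\rho_i(w)-\eta^2\rho_i(\eta w)\bigr)\beta_i,$$
as required.
\end{proof}

\subsection{The trace}

\begin{definition}
Let $\tau\colon\cD_n\to k$ be the $k$--linear map with
$$\tau(f\,\beta_{r+1}\cdots\beta_n\beta_1\cdots\beta_r)=(-1)^{r(n-1)}\Tr_k(f)
\quad(0\leqslant r<n),$$
and with $\tau=0$ on the terms involving any other word.
\end{definition}

Moving one letter past the other $n-1$ introduces the sign $(-1)^{n-1}$, so that
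$\tau$ vanishes on the graded commutators of degree $n$.

\begin{proposition}\label{trace}
The element $\Theta=\Phi(\Omega)\in\cD(Y)_n$ is non-zero. If $n\geqslant2$ then
$\tau(\Theta)\neq0$.
\end{proposition}

\begin{proof}
For $n=1$ we have $\Theta(1)=\pm\eta_1^2\beta_1$. Let $n\geqslant2$, and read
the indices $j$ modulo $n$. By Proposition \ref{formula} the coefficient of
$\beta_{i_1}\cdots\beta_{i_n}$ in $\Theta$ is a signed sum of products of
operators of rank $1$, with trace
$$\pm\sum_{\delta\in\{0,1\}^n}(-1)^{\delta_1+\cdots+\delta_n}
\prod_{j=1}^n\rho_{i_j}\bigl(\eta_j^{\delta_j}\eta_{j+1}^{3-\delta_{j+1}}\bigr).$$
Now
$$\eta_j^2=\eta_j-c_jx,\qquad\eta_j^3=(1-c_jx)\eta_j-c_jx.$$
Hence the $j$th factor in each product is a polynomial in $x$. Its constant term
is $1$ if $\delta_j=0$ and $i_j=j+1$, and is $0$ otherwise. Only $\delta=0$ and
the word $\beta_2\cdots\beta_n\beta_1$ contribute to the constant term of
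$\tau(\Theta)$, which is therefore $\pm1$.
\end{proof}

\section{Affine groups}\label{affine}

Let $p,q$ be distinct primes, let $G=G_{p,q}$, and let $A=\Z[G]$. The generators
are the affine maps $a(r)=r+1$, $t_p(r)=pr$ and $t_q(r)=qr$. By Lemma
\ref{retract} it will be enough to treat $\mu=1$. Thus $L$ is the derived
localization of $A[z,z^{-1}]$, which is an algebra over $\Z[x]$ with $x=z-1$.
The central localization
$$L_k=L\otimes_{\Z[x]}k$$
is the derived localization of $k[G]$ inverting the image of $\Sigma$.

\subsection{Hecke operators}

Let
$$E=A/(a-1)A=\Z[\langle a\rangle\backslash G],\qquad
P=E\otimes_A^{\mathbf L}L,\qquad P_k=E\otimes_A^{\mathbf L}L_k.$$
Then $P$ is the mapping cone of $a-1\colon L\to L$. An element $b\in\Q[G]$ acts
on $E\otimes\Q$ by left multiplication whenever $b(a-1)=(a-1)b'$ for some
$b'\in\Q[G]$. Write $N_m(a)=1+a+\cdots+a^{m-1}$. Up to normalization, the
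following operators are the isometries in the Hecke algebra of Bost and Connes
\cite{BC}, and their adjoints.

\begin{proposition}\label{hecke}
There is an action of $J$ on the right $\Q[G]$--module $E\otimes\Q$ with
$$u_1=p^{-1}t_p^{-1}N_p(a),\quad v_1=t_p,\qquad
u_2=q^{-1}t_q^{-1}N_q(a),\quad v_2=t_q.$$
\end{proposition}

\begin{proof}
The identity $t_p(a-1)=(a^p-1)t_p$ shows that $u_1$ and $v_1$ act, with
\begin{equation}\label{primes}
u_1'=p^{-1}t_p^{-1},\qquad v_1'=N_p(a)t_p.
\end{equation}
The elements of $(a-1)\Q[G]$ act as $0$, so $v_1u_1=p^{-1}N_p(a)$ acts as $1$.
The same holds with $q$ in place of $p$. In $\Q[G]$ we have $v_1v_2=v_2v_1$ and
$$u_1u_2=(pq)^{-1}t_p^{-1}t_q^{-1}N_{pq}(a)=u_2u_1.$$
Finally
$$v_2u_1-u_1v_2=p^{-1}t_p^{-1}\bigl(N_p(a^q)-N_p(a)\bigr)t_q.$$
As $q$ is prime to $p$, the middle factor is divisible by $a^p-1$, and
$t_p^{-1}(a^p-1)=(a-1)t_p^{-1}$. So this commutator acts as $0$, and likewise
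$v_1u_2-u_2v_1$.
\end{proof}

Extend the endomorphism $s$ of Lemma \ref{contract} by zero to a square matrix
over $J$. Choose an integer $c\geqslant1$ such that the entries of $cs$ preserve
$E\subset E\otimes\Q$, and take $c_j=jc$ in Definition \ref{omega}. Each
$1+c_jxs$ then defines an endomorphism of a finite sum of copies of
$E[z,z^{-1}]$, with augmentation the identity. By Proposition \ref{torsion} it
becomes an equivalence over $L$. Hence tensoring with $E$ induces a functor
$$\Perf(\cL)\to\Perf(L_k);\quad\cL\mapsto P_k.$$
Write $\Omega_P\in H_n(\End(P_k))$ for the image of $\Omega$.

\subsection{Functions on $\Q_p\times\Q_q$}

Let $V_1$ be the space of the locally constant functions $\Q_p\to\Q$ with
compact support and integral $0$. It has the positive definite form
$\langle f,f'\rangle=\int ff'$, and $\Aff^+(\Q)$ acts on it by the similitudes
$f\mapsto f\circ g^{-1}$. Let
$$\psi_m=\mathbf 1_{p^{-m}\Z_p}-p^{-1}\mathbf 1_{p^{-m-1}\Z_p}\in V_1
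\quad(m\in\Z).$$
The function $\psi_m$ is constant on $p^{-m}\Z_p$, so it is orthogonal to every
element of $V_1$ supported there. Thus the $\psi_m$ are pairwise orthogonal, and
each $f\in V_1$ is orthogonal to $\psi_m$ for large $m$. It follows that
$V_1=Y_1\oplus Y_1^\perp$, where $Y_1$ is spanned by the $\psi_m$ with
$m\geqslant0$. Define
$$\sigma_1(f)=\sum_{m\geqslant0}
\frac{\langle\psi_m,f\rangle}{\langle\psi_m,\psi_m\rangle}\,\psi_{m+1}.$$
Let $\Pi_1$ be the average over the translations by $\Z_p$. This is an
orthogonal projection which fixes $Y_1$, kills $\psi_{-1}$, and commutes with
$\sigma_1$.

For each $g\in\Aff^+(\Q)$ there is an integer $j$ such that $g\psi_m=\psi_{m+j}$
for all large $m$. Hence $g\sigma_1g^{-1}-\sigma_1$ has finite rank, and
$g\in\cA_1$.

Define $V_2,Y_2,\sigma_2,\Pi_2$ in the same way with $q$ in place of $p$, and
apply Definition \ref{deform} to $V=V_1\otimes V_2$. The diagonal action gives
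\begin{equation}\label{rep}
k[\Aff^+(\Q)]\to\cA_k\xrightarrow{\ \Phi\ }\cD=\cD(V).
\end{equation}
On $H_0$ this factors through $\Q[\Aff^+(\Q)]((x))$, so it inverts $\Sigma$. In
particular it induces $\Phi\colon L_k\to\cD$.

The element $a$ has finite order on each vector of $V$, and $\Z$ is dense in
$\Z_p\times\Z_q$. So $\Pi=\Pi_1\otimes\Pi_2\in\cA$ is the projection onto
$\ker(a-1)$, and $a-1$ is invertible on $(1-\Pi)V$. Identify $Y_1\otimes Y_2$
with $Y$ by $\psi_m\mapsto u_i^m$ in each factor. Extension by zero on the
orthogonal complement makes $\Theta$ an element of $\Pi\cD\Pi$.

\begin{proposition}\label{cofibre}
The composite $\cF\colon\Perf(\cL)\to\Perf(L_k)\to\Perf(\cD)$ fits into a
cofibre sequence of exact functors
$$\cF_1[1]\to\cF\to\cF_0,$$
with $\cF_0(\cL)=\cF_1(\cL)=\Pi\cD$ and
$$\cF_0(\Omega)=\Theta,\qquad\cF_1(\Omega)=(pq)^n\Theta.$$
The morphism from $\cF(\cL)=\mathrm{cone}(a-1\colon\cD\to\cD)$ to $\cF_0(\cL)$
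is induced by $\Pi\colon\cD\to\Pi\cD$.
\end{proposition}

\begin{proof}
The complex of $(J,\cA)$--bimodules $X=E\otimes_A^{\mathbf L}\cA$ has homology
$$H_1(X)=\Pi\cA,\qquad H_0(X)=\cA/(a-1)\cA.$$
If $b(a-1)=(a-1)b'$ then $b$ acts on $H_1(X)$ by $\chi_1(b)=\Pi b'\Pi$. Moreover
$\Pi b(a-1)=0$, so that $\Pi b=\Pi b\Pi$. Thus $\Pi\colon H_0(X)\to\Pi\cA$ is a
bimodule morphism, with $b$ acting on the target by $\chi_0(b)=\Pi b\Pi$. Its
kernel has the right $\cA$--module resolution
$a-1\colon(1-\Pi)\cA\to(1-\Pi)\cA$, which becomes contractible over $\cD$.

This gives a cofibre sequence of functors $\Perf(J_k)\to\Perf(\cD)$, in which
$\cF_i$ is induced by $\Phi\chi_i\colon J_k\to\Pi\cD\Pi$. All three functors
invert the matrices $1+c_jxs$, so the sequence descends to $\Perf(\cL)$.

By Proposition \ref{hecke} and \eqref{primes}
$$\chi_0(u_1)=\Pi t_p^{-1}\Pi,\quad\chi_0(v_1)=\Pi t_p\Pi,\quad
\chi_1(u_1)=p^{-1}\chi_0(u_1),\quad\chi_1(v_1)=p\chi_0(v_1).$$
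In $V_1$ we have $t_p^{-1}\psi_m=\psi_{m+1}$, so $\Pi_1t_p^{-1}\Pi_1$ and
$\Pi_1t_p\Pi_1$ act on $Y_1$ as the standard $u$ and $v$. In $V_2$ both
$\Pi_2t_p^{\pm1}\Pi_2$ are the identity on $Y_2$. In each case the two operators
are adjoint up to a scalar, and so also preserve the orthogonal complement. The
same holds for $u_2,v_2$, with the roles of $p$ and $q$ exchanged.

Thus $\chi_0$ and $\chi_1$ preserve the four summands of
$(Y_1\oplus Y_1^\perp)\otimes(Y_2\oplus Y_2^\perp)$. On three of them one of the
$\sigma_i$ is zero. There $\phi$ vanishes on $J$, so $\Phi\chi_0$ and
$\Phi\chi_1$ take values in degree $0$ and kill $\Omega$. On the fourth summand
$Y$ the action $\chi_0$ is the standard one, with $\sigma_i=u_i$. Hence
$\cF_0(\Omega)=\Theta$.

The action $\chi_1$ on $Y$ becomes the standard one in the basis
$p^{-m}q^{-m'}\psi_m\otimes\psi_{m'}$, and then $\sigma_1=pu_1$ and
$\sigma_2=qu_2$. This change of basis is the identity on $eY$, and it multiplies
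$\phi$ by $pq$. So it multiplies each $\Phi(\omega_j)$ by $pq$, and
$\cF_1(\Omega)=(pq)^n\Theta$.
\end{proof}

Propositions \ref{trace} and \ref{cofibre} show that $\Omega_P\neq0$ for every
$n$. This already rules out stable flatness, since $P$ is a complex of length
$1$.

\subsection{The homology of the derived localization}

The next lemma will show which matrix entry of $\Omega_P$ is non-zero.

\begin{lemma}\label{zero}
The morphism $\Phi\colon H_j(L_k)\to\cD_j$ is zero for all $j\geqslant1$.
\end{lemma}

\begin{proof}
Let $W=\wh V\otimes_kk\langle\beta_1,\ldots,\beta_n\rangle$, a faithful left
$\cD$--module. We have to show that $H_j(L_k)$ annihilates $H_*(W)$. We first
cover $W$ by a complex whose homology has small flat dimension.

Let the affine map $r\mapsto\lambda r+b$ act on $\Q[[\zeta]]$ by
$f(\zeta)\mapsto\exp(b\zeta)f(\lambda\zeta)$. With the diagonal action of $G$,
$$\wt V=\wh V[[\zeta]]
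=\varprojlim_m\,\bigl(V\otimes\Q[\zeta]/(\zeta^m)\bigr)((x))$$
is a left module over $\wh R=\Q[G]((x))$. The operators $g\otimes g$ and
$\Phi_2(g,g')\otimes gg'$, for $g,g'\in G$, make
$$\wt W=\wt V\otimes_kk\langle\beta_1,\ldots,\beta_n\rangle$$
an $A_\infty$--module over $k[G]$ with zero differential. Setting $\zeta=0$
gives a morphism $\wt W\to W$ which is surjective on homology. By Proposition
\ref{L} (ii) it is a morphism of $L_k$--modules, so it is enough to treat
$\wt W$.

We claim that $\wt V$ is flat over $k[M]$, where $M=\Z[1/pq]\subset G$ is the
group of translations. Since $M$ is an increasing union of infinite cyclic
groups, it suffices to show that $f(g)$ is injective on $\wt V$ for a
translation $g$ by $b\neq0$ and an irreducible polynomial $f$ over $k$.
Otherwise, after dividing by a power of $\zeta$, there is an element
$w_0+w_1\zeta+\cdots$ of the kernel with $w_0\neq0$. In $\wh V$ this gives
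$$f(g)w_0=0,\qquad f(g)w_1+b\,gf'(g)w_0=0,$$
and so $f(g)^2w_1=0$. Now $V$ is a direct sum of subspaces on each of which $g$
has finite order, so $\wh V$ embeds in a product of semisimple
$k[g,g^{-1}]$--modules. Hence $f(g)w_1=0$, and then $f'(g)w_0=0$. As $f$ and
$f'$ are coprime, $w_0=0$. This contradiction proves the claim.

Since $G/M=\Z^2$, the claim shows that for every right $k[G]$--module $N$
$$\Tor_i^{k[G]}(N,\wt V)=H_i(\Z^2;N\otimes_{k[M]}\wt V)=0\quad(i\geqslant3).$$
The ring $k[G]$ is an iterated skew Laurent extension of a commutative domain,
and so is a two-sided Ore domain. Let $\Delta$ be its division ring of
fractions. The ring $\wh R$ is a domain containing $k[G]$, so it embeds in the
flat right $k[G]$--module $\wh R\otimes_{k[G]}\Delta$. By dimension shifting
$$\Tor_i^{k[G]}(\wh R,\wt V)=0\quad(i\geqslant2).$$

The K\"unneth spectral sequence of $\wh R\otimes^{\mathbf L}_{k[G]}\wt W$ thus
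has only two columns. So the second of the morphisms
$$H_*(\wt W)\to\wh R\otimes_{k[G]}H_*(\wt W)\to
H_*(\wh R\otimes^{\mathbf L}_{k[G]}\wt W)$$
is injective. The first is split by the action of $\wh R$. The composite is
$H_*(L_k)$--linear, again by Proposition \ref{L} (ii). On its target $H_*(L_k)$
acts through $L_k\to\wh R$, and therefore acts as zero in positive degrees.
\end{proof}

\begin{thm}\label{homology}
For every $n\geqslant1$ there is a non-zero element $\alpha\in H_{n-1}(L_k)$
with $(a-1)\alpha=0$.
\end{thm}

\begin{proof}
Use the exact triangle
$$L_k\xrightarrow{\ a-1\ }L_k\xrightarrow{\ \mathrm{in}\ }P_k
\xrightarrow{\ \mathrm{pr}\ }L_k[1]$$
to define $\alpha=\mathrm{pr}\circ\Omega_P\circ\mathrm{in}\in H_{n-1}(L_k)$, so
that $(a-1)\alpha=0$. If $\alpha=0$ then
$\Omega_P\circ\mathrm{in}=\mathrm{in}\circ\alpha'$ for some
$\alpha'\in H_n(L_k)$. Apply $\Phi_*$ and compose with $\cF(\cL)\to\cF_0(\cL)$.
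Proposition \ref{cofibre} and Lemma \ref{zero} give
$\Theta=\Pi\,\Phi(\alpha')=0$, contrary to Proposition \ref{trace}.
\end{proof}

Since $H_*(L_k)=H_*(L)\otimes_{\Z[x]}k$, clearing denominators gives non-zero
elements of $H_{n-1}(L)$ annihilated by $a-1$. For $n=1$ such an element of $S$
maps to zero in the domain $A[[x]]$. Together with \eqref{tor} and Lemma
\ref{retract}, this establishes Theorem \ref{thm3}.

\section{Algebraic $K$--theory}\label{ktheory}

\subsection{Classes defined by endomorphisms}

\begin{definition}
Let $X$ be a perfect complex over a dg ring $\cR$, with space of
self-equivalences $\Aut(X)$. For $n\geqslant1$ and
$$\alpha\in H_n(\End(X))=\pi_n(\Aut(X))=\pi_{n+1}(B\!\Aut(X))$$
let $\{\alpha\}\in K_{n+1}(\cR)$ be the image of $\alpha$ under the canonical
map from $B\!\Aut(X)$ to the $K$--theory space. In particular, $\{\alpha\}$ is
defined for $\alpha\in H_n(\cR)$.
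\end{definition}

The construction is natural for exact functors. It is unchanged if a direct
summand is added to $X$ and $\alpha$ is extended by zero.

\begin{lemma}\label{detect}
Let $\cR=\cR'\oplus I$ be a dg $\Q$--algebra concentrated in degrees
$\geqslant0$, with $\cR'$ a dg subalgebra and $I$ a dg ideal such that $H_0(I)$
is nilpotent. Let $\tau\colon\cR\to Z$ be a $\Q$--linear chain map which
vanishes on graded commutators. For each $n\geqslant1$ there is a homomorphism
$K_{n+1}(\cR)\to H_n(Z)$ which sends $\{\alpha\}$ to $\tau_*(\alpha)$ for all
$\alpha\in H_n(I)$.
\end{lemma}

\begin{proof}
The theorem of Goodwillie \cite{Go} gives a natural isomorphism of relative
groups $K_{n+1}(\cR,I)\otimes\Q\cong HC_n(\cR,I)$ under this hypothesis on $I$.
The splitting of $\cR\to\cR'$ allows us to form the composite
$$K_{n+1}(\cR)\to K_{n+1}(\cR,I)\to HC_n(\cR)\to H_n(\cR/[\cR,\cR])
\xrightarrow{\ \tau_*\ }H_n(Z).$$
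Consider the free algebra on one cycle $\alpha$ of degree $n$, relative to its
augmentation ideal. Its relative group $K_{n+1}$ is $\Q$, with $\{\alpha\}$ as a
basis (Waldhausen \cite[Proposition 1.2]{Wa}), and its relative group $HC_n$ is
$\Q\alpha$. So $\{\alpha\}$ corresponds to $r_n\alpha$ for some non-zero
$r_n\in\Q$. By naturality the composite above sends $\{\alpha\}$ to
$r_n\tau_*(\alpha)$ for every $\alpha\in H_n(I)$. Divide by $r_n$.
\end{proof}

\subsection{Subgroups of the affine group}

We keep the notation $G,L,S,P$ of Section \ref{affine}. For another group $\pi$
write $L(\pi)$ for the derived localization of $\Z[\pi][z,z^{-1}]$.

\begin{thm}\label{sandwich}
Suppose that the inclusion $G\subset\Aff^+(\Q)$ factors through a group $\pi$.
Then for the coefficient ring $\Z[\pi]$ the kernel of $\theta_{n+1}$ has
infinite rank, for all $\mu\geqslant1$ and $n\geqslant2$.
\end{thm}

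\begin{proof}
By Lemma \ref{retract} we may take $\mu=1$. Since $P$ is perfect, there are a
non-zero $f\in\Z[x]$ and a class $\Omega'\in H_n(\End(P))$ with image
$f\Omega_P$ in $H_n(\End(P_k))$. Consider the elements
$$\{x^m\Omega'\}\in K_{n+1}(L)\quad(m\geqslant0).$$
The complex $E\otimes_A^{\mathbf L}S$ is free and concentrated in degrees $0$
and $1$, so its endomorphism complex is zero in degree $n\geqslant2$. Hence
these elements map to $0$ in $K_{n+1}(S)$, and their images in
$K_{n+1}(L(\pi))$ lie in the kernel of $\theta_{n+1}$.

By \eqref{rep} the morphism $L\to\cD$ factors through $L(\pi)$. The image of
$\{x^m\Omega'\}$ in $K_{n+1}(\cD)$ is the image of
$\{x^mf\Omega\}\in K_{n+1}(\cL)$ under $\cF$. By Proposition \ref{cofibre} and
the additivity theorem this is
$$\{x^mf\Theta\}-\{(pq)^nx^mf\Theta\}.$$
Apply Lemma \ref{detect} to $\cD=\cD_0\oplus\cD_{>0}$ and
$\tau\colon\cD\to k[n]$. The resulting homomorphism $K_{n+1}(\cD)\to k$ sends
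this class to
$$(1-(pq)^n)\,x^mf\,\tau(\Theta).$$
By Proposition \ref{trace} these values, for $m\geqslant0$, are linearly
independent over $\Q$.
\end{proof}

If two primes $p,q$ are invertible in $\Lambda$ then
$G_{p,q}\subseteq\Aff^+(\Lambda)$, and Theorem \ref{sandwich} applies. Otherwise
$\Aff^+(\Lambda)$ is $\Z$ or an ascending HNN extension of $\Z$. Its integral
group ring is then coherent \cite{BS}, and Theorem \ref{thm1} applies. Since
stable flatness implies that every $\theta_n$ is an isomorphism, Theorem
\ref{thm2} follows.

\subsection{Free products and aspherical manifolds}

The Fox derivative with respect to a free generator gives a trace which detects
all of $H_*(L_k)$.

\begin{thm}\label{free}
For the coefficient ring $\Z[G*\Z]$ the kernel of $\theta_{n+1}$ has infinite
rank, for all $\mu\geqslant1$ and $n\geqslant1$.
\end{thm}

\begin{proof}
Again take $\mu=1$, and write $\pi=G*\langle w\rangle$. Choose a model of $L_k$
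which is a dg $k$--algebra in degrees $\geqslant0$, with a strict morphism
$k[G]\to L_k$. Form the square-zero extension
$$\cR=L_k\oplus I,\qquad I=L_k\otimes_kL_k,$$
by the free bimodule of rank $1$. The chain map $\tau\colon\cR\to L_k$ defined
by
$$\tau(L_k)=0,\qquad\tau(b\otimes b')=(-1)^{|b||b'|}b'b$$
vanishes on graded commutators. Extend $k[G]\to L_k$ to $k[\pi]\to\cR$ by
sending $w$ to the unit $1+(1\otimes1)$. Modulo $I$ this morphism factors
through the retraction $\pi\to G$, and so inverts $\Sigma$. As $I^2=0$, it
inverts $\Sigma$ over $H_0(\cR)$ as well. It therefore induces
$L(\pi)\to\cR$, extending $L\to L_k$.

By Theorem \ref{homology} there is $\alpha\in H_n(L)$ with non-zero image in
$H_n(L_k)$. The classes $x^m\alpha(w-1)\in H_n(L(\pi))$ have positive degree, so
they vanish in the Cohn localization. Thus
$$\{x^m\alpha(w-1)\}\in\ker\theta_{n+1}\quad(m\geqslant0).$$
The image of $x^m\alpha(w-1)$ in $H_n(\cR)$ is $x^m\alpha\otimes1\in H_n(I)$. So
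the homomorphism of Lemma \ref{detect} sends these elements of the kernel to the
elements $x^m\alpha\in H_n(L_k)$, which are linearly independent over $\Q$.
\end{proof}

The group $G$ is an ascending HNN extension of $BS(1,p)$. Its classifying space
is the mapping torus of a self-map of a finite aspherical $2$--complex, so
$G*\Z$ has a finite $3$--dimensional classifying complex. For $d\geqslant7$
embed this complex in $\mathbb R^d$ and take a regular neighbourhood. The
reflection group trick of Davis \cite[Section 11.1]{Da} produces a closed
aspherical $d$--manifold which retracts onto the neighbourhood. Its fundamental
group retracts onto $G*\Z$. Theorem \ref{thm4} now follows from Theorem
\ref{free} and Lemma \ref{retract}.

\begin{example}
(i) Theorem \ref{sandwich} applies to the group of upper triangular $m\times m$
matrices over $\Z[1/6]$ whose diagonal entries are positive units, for every
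$m\geqslant2$. The top left $2\times2$ block, taken modulo scalars, gives the
required morphism to $\Aff^+(\Q)$.

(ii) The class of groups $\pi$ for which $\Sigma^{-1}\Z[\pi][F_\mu]$ is stably
flat is not closed under direct products. It contains $BS(1,2)$, by Theorem
\ref{thm2}. For $\pi=BS(1,2)\times BS(1,2)$ let $E$ be the tensor square of
$\Z[\langle a\rangle\backslash BS(1,2)]$, which has a f.g.\ free resolution of
length $2$. The algebra $J$ acts on $E\otimes\Q$ one factor at a time, by the
formulae of Proposition \ref{hecke} with $p=q=2$, and $\pi$ acts on
$V_1\otimes V_2$ one factor at a time. As in Proposition \ref{cofibre} there is
a bimodule morphism $E\otimes^{\mathbf L}_{\Z[\pi]}\cA\to\Pi\cA$, which is split
as a morphism of right $\cA$--module complexes, and $\Omega$ acts on $\Pi\cD$ by
$\Theta\neq0$. So $E\otimes^{\mathbf L}_{\Z[\pi]}L(\pi)$ has non-zero
endomorphisms of every positive degree, and $L(\pi)$ has homology in arbitrarily
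high degrees. By Lemma \ref{retract} stable flatness fails for every $\mu$.
\end{example}

\end{document}
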